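\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\ $\blacksquare$\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\range}{\operatorname{range}}

\begin{document}

\title{The Complexity of Guarantees in Voting and Bargaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ agents choose a lottery over $p$ outcomes, a guarantee is a distribution over ranks that can be promised to all of them, whatever their preferences. Bogomolnaia, Holzman and Moulin described all guarantees for two agents, built many maximal ones from vetoes and random dictators, and left open the description for three or more agents.

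We show that there is no tractable description. For every fixed $n\geq 3$ it is coNP-complete to decide whether a distribution is a guarantee. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no system of efficiently checkable constructions produces all maximal guarantees. Without any complexity assumption, every linear description of the polytope of guarantees needs $2^{\Omega(p^{1/4})}$ inequalities, even with auxiliary variables. The best guarantee for a given utility can be approximated within any fixed $\varepsilon$ in polynomial time, but not in time polynomial in $p$ and $1/\varepsilon$ unless $\mathrm{P}=\mathrm{NP}$.

Keywords: \textit{worst case, guarantees, probabilistic voting, computational complexity, extended formulations}
\end{abstract}

\section{Guarantees and their description}

A committee of $n$ agents must agree on a lottery over $p$ outcomes. Before any preference is known, a designer promises each member a probability distribution $\lambda$ over her own ranks, from the worst (rank $1$) to the best (rank $p$). If some lottery keeps this promise at every preference profile, in the sense of stochastic dominance, then $\lambda$ is a \textit{guarantee}. The guarantees form a polytope $\G(n,p)$. The designer's real menu is the subset $\M(n,p)$ of \textit{maximal} guarantees, those that no other guarantee dominates.

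This model is due to Bogomolnaia, Holzman and Moulin (\cite{BHM}), who ask what is on the menu and which protocols deliver it. Their answer is complete for $n=2$: about $p/2$ simple inequalities define $\G(2,p)$, and the maximal guarantees are the distributions symmetric around the middle rank. It is nearly complete for $p\leq 2n$. In general they combine rounds of veto and of random dictatorship into $2^{d}$ simplices of maximal guarantees, where $d=\lfloor (p-1)/n\rfloor$, and they observe that other maximal guarantees exist. For $n\geq 3$ they leave open the description of $\G(n,p)$, by inequalities or by vertices, and that of $\M(n,p)$.

\paragraph{\textit{Example: three agents, five outcomes}}

To see that $(\frac12,0,0,0,\frac12)$ is not a guarantee, one profile is enough: let the agents have three different favourites.

To see that a distribution is a guarantee we must deal with all profiles at once, and the usual way is to give a protocol. If each agent vetoes one outcome and we draw uniformly among the survivors, we obtain $(0,\frac12,\frac12,0,0)$. If we draw uniformly from three outcomes that include everybody's favourite, we obtain $(\frac13,\frac13,0,0,\frac13)$. The guarantee $(\frac12,0,0,\frac12,0)$, also from \cite{BHM}, needs another idea. Three pairs in a set of five cannot be disjoint, so some outcome is among the top two of two agents. We flip a coin between it and the favourite of the third agent.

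With more outcomes, more such arguments appear. One could hope that a larger stock of them, with rules to combine them, accounts for every guarantee.

\paragraph{The punchline}

This hope fails as soon as there are three agents. For every fixed $n\geq 3$, recognising a guarantee is coNP-complete. So, unless $\mathrm{NP}=\mathrm{coNP}$, any method of justifying guarantees by short and efficiently checkable arguments misses some maximal ones. The geometric counterpart is unconditional: $\G(n,p)$ is not the projection of any polytope with polynomially many facets.

The input of this problem is only a list of $p$ probabilities. It contains no preference profile, it treats all agents alike and all outcomes alike, and at any given profile a small linear program decides whether the promise can be kept. The difficulty comes entirely from the way three or more rankings can be positioned against each other.

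\subsection{Contents of the paper}

Section 2 discusses earlier work. Section 3 recalls the model and rewrites feasibility in terms of the gaps between consecutive utility levels.

Section 4 contains the two constructions on which everything rests. Proposition 1 encodes exact bin packing in one linear inequality between the order statistics of three vectors $a=b+c$. There the three vectors play different roles, which an anonymous guarantee cannot express. Proposition 2 removes this obstacle: it reproduces three named agents inside the anonymous $n$-agent model, and multiplies the number of outcomes only by a constant.

The main results are in section 5. Theorem 1 proves coNP-completeness, in a form that tolerates inverse polynomial errors. Theorem 2 is the lower bound on linear descriptions. Theorem 3 shows that the designer's optimisation problem has an approximation scheme but, unless $\mathrm{P}=\mathrm{NP}$, not a fully polynomial one.

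Section 6 lists some remaining questions. The two Propositions are proved in the Appendix, section 7.

\section{Related literature}

Our starting point is \cite{BHM}, whose building blocks are the random dictator (\cite{Gib}) and voting by veto (\cite{Mue}). The same worst case programme is pursued for fair division in \cite{BM1} and for the commons in \cite{BM2}. From \cite{BHM} we use the dual characterisation of guarantees, recalled in section 3. The first three layers of the construction behind Proposition 2 imitate the profiles used there for random dictators and vetoes. We know of no earlier result on the complexity of $\G(n,p)$ or $\M(n,p)$.

In risk aggregation, lists of numbers are called \textit{jointly mixable} if they can be reordered so as to have a constant sum (\cite{WW}). The closest hardness result is that of Haus (\cite{Haus}): testing three given lists for this property is strongly NP-complete, because it is numerical three-dimensional matching. Guarantees correspond to linear inequalities valid for \textit{all} jointly mixable lists, so they depend only on the convex hull of that set. Families of such inequalities are studied in \cite{BLLW}. Hardness of a set need not pass to its convex hull. For instance, degree sequences of $3$-uniform hypergraphs are NP-complete to recognise (\cite{DLMO}), although linear optimisation over them is immediate. In our problem an adversary chooses the numbers as well as their order, and the main task is to make a single linear form control that choice.

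If vectors are replaced by Hermitian matrices, and order statistics by eigenvalues, joint mixability becomes Horn's problem. Its solution set is a cone with a linear description of polynomial size, through the hives of Knutson and Tao (\cite{KT}). Our results show that the cone generated by diagonal matrices is much more complicated.

A distribution over ranks also defines a dual utility in the sense of Yaari (\cite{Yaa}), or equivalently a distortion risk measure. Ghossoub, Ren and Wang (\cite{GRW}, Theorem 2) give a simple test for whether two such agents can gain by betting against each other. Corollary 2 below shows that the question is NP-complete for three identical agents.

Lower bounds on linear descriptions with auxiliary variables go back to Yannakakis (\cite{Yan}). Ours is obtained by reduction from Rothvoss' theorem on the matching polytope (\cite{Rot}).

\section{Feasible guarantees and gap vectors}

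The set $A$ of outcomes has $p$ elements, $[p]=\{1,\dots,p\}$, and $\Delta(p)$ is the simplex of lotteries over ranks. We write $[\lambda]_1^k=\lambda_1+\dots+\lambda_k$, and say that $\mu$ \textit{dominates} $\lambda$ if $[\mu]_1^k\leq[\lambda]_1^k$ for all $k$. Inputs to algorithms are rational and written in binary.

\begin{definition}
The lottery $\lambda\in\Delta(p)$ is a guarantee if, for every profile of $n$ strict rankings of $A$, some lottery on $A$ gives probability at most $[\lambda]_1^k$ to the $k$ worst outcomes of each agent, for every $k$. The set of guarantees is $\G(n,p)$. Those not dominated by another guarantee form $\M(n,p)$.
\end{definition}

A lottery dominated by a guarantee is itself a guarantee.

For a vector $u$, let $u^*$ be its weakly increasing rearrangement, $\bar u$ its mean, and $\range u$ the difference between its largest and smallest coordinates. A utility profile $U=(u_1,\dots,u_n)\in(\R^A)^n$ is \textit{zero-sum} if $\sum_iu_i=0$. We use the following characterisation (\cite{BHM}, Corollary to Lemma 1):
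\begin{equation}
\lambda\in\G(n,p)\iff \sum_{i=1}^n\lambda\cdot u_i^*\leq 0\ \text{ for every zero-sum profile }U. \label{dual}
\end{equation}

\textit{Cut} $k\in[p-1]$ is the place between ranks $k$ and $k+1$. Define the \textit{gap vectors} $\partial u$ and $\partial U$, and the advantage $e(\lambda)$ of $\lambda$ over the uniform lottery, by
\[
(\partial u)_k=u^*_{k+1}-u^*_k,\qquad \partial U=\sum_{i=1}^n\partial u_i,\qquad e(\lambda)_k=\frac kp-[\lambda]_1^k .
\]
Gap vectors are nonnegative and do not change when a constant is added to a utility. Summation by parts gives
\begin{equation}
\lambda\cdot u^*=\bar u+e(\lambda)\cdot\partial u. \label{parts}
\end{equation}
In particular, $u^*_k-\bar u$ is a linear form in $\partial u$ with coefficients in $[-1,1]$.

Let $\Zc(n,p)\subset\R^{p-1}$ be the convex cone generated by the gap vectors of zero-sum profiles.

\begin{lemma}\label{cone}
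$i)$ The cone $\Zc(n,p)$ is generated by the gap vectors of finitely many integer zero-sum profiles, each of encoding length polynomial in $np$.

\noindent $ii)$ A lottery $\lambda$ is in $\G(n,p)$ if and only if $e(\lambda)\cdot z\leq0$ for all $z\in\Zc(n,p)$.

\noindent $iii)$ A vector $z$ is in $\Zc(n,p)$ if and only if $e(\lambda)\cdot z\leq 0$ for all $\lambda\in\G(n,p)$.
\end{lemma}

\begin{proof}
The zero-sum profiles weakly compatible with $n$ given rankings form a cone, defined by constraints with coefficients $0,\pm1$. It has integer generators of polynomial encoding length (\cite{Sch}, chapter 10), and $U\mapsto\partial U$ is linear on it. This gives $i)$. Statement $ii)$ follows from (\ref{dual}) and (\ref{parts}). Finally, $e(\Delta(p))$ is a neighbourhood of the origin, so $e(\G(n,p))$ generates the whole polar cone of $\Zc(n,p)$. As $\Zc(n,p)$ is closed, $iii)$ follows.
\end{proof}

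\section{Two constructions}

\subsection{Bin packing with three named agents}

A \textit{triple} of length $m$ consists of vectors $a,b,c\in\R^m$ with $a=b+c$. Think of $-a,b,c$ as a zero-sum profile of three agents whose names matter. Its gap vector is $(\partial a,\partial b,\partial c)\in\R^{3(m-1)}$.

A \textit{packing instance} consists of item sizes $s_1,\dots,s_J$ and bin capacities $C_1,\dots,C_{N-1}$, where $N\geq2$. All of them are positive even integers, and $\sum_js_j=\sum_kC_k$. A \textit{packing} is a vector $\pi\in[N-1]^J$ such that $\sum_{j:\pi_j=k}s_j=C_k$ for every $k$. Deciding whether a packing exists is NP-complete even if the numbers are written in unary: double all numbers in an instance of \textsc{3-Partition} (\cite{GJ}).

Fix an instance and set
\[
\rho_j=2N+1+\sum_{l=1}^j(s_l+2)\quad(0\leq j\leq J),\qquad m=\rho_J .
\]
Divide the $m$ ranks of each of $a,b,c$ into consecutive \textit{runs}, of the following lengths from the bottom up:
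\[
\begin{array}{ll}
a: & \underbrace{2,\dots,2}_{N},\ 2,\ s_1,\ 2,\ s_2,\ \dots,\ 2,\ s_J,\ 1\\[12pt]
b: & N,\ N+1,\ s_1+2,\ \dots,\ s_J+2\\[3pt]
c: & J+1,\ C_1+2,\ \dots,\ C_{N-1}+2,\ J+2
\end{array}
\]
The first $N$ runs of $a$ are the \textit{pairs}, and the run marked $s_j$ is \textit{item} $j$. The other runs of $a$ are the \textit{separators}: separator $j$ is $\{\rho_j,\rho_j+1\}$ for $0\leq j<J$, and separator $J$ is $\{m\}$.

Every triple satisfies $c_1^*\leq a_k^*-b_k^*\leq c_m^*$ for all $k$, because sorting is monotone. So every term is nonnegative in the sum
\[
\sigma=(\text{all gaps of $a,b,c$ inside runs})+\sum_{j=0}^{J}\bigl(c_m^*-a^*_{\rho_j}+b^*_{\rho_j}\bigr)+\sum_{j=0}^{J-1}\bigl(a^*_{\rho_j+1}-b^*_{\rho_j+1}-c_1^*\bigr).
\]
We also define
\[
R=\range c,\qquad \eta=(\partial b)_N,\qquad \tau_j=(\partial a)_{\rho_{j-1}+1}\ \ (j\in[J]),\qquad \Phi=N\eta-R+4m\sigma .
\]
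By (\ref{parts}) and $\bar a=\bar b+\bar c$, these are all explicit rational linear forms in the gap vector of the triple, and we regard them as such. The absolute values of the coefficients of $\Phi$ sum to $O(m^3)$.

\begin{proposition}\label{packing}
Let $\theta=1/(20N^2)$.

\noindent $i)$ Every triple of length $m$ has $\Phi\geq0$.

\noindent $ii)$ If some triple has $R>0$ and $\Phi\leq\theta R$, then a packing exists.

\noindent $iii)$ If $\Phi=0$, then either $R=0$ and $\tau=0$, or $R>0$ and $N\tau/R$ is a packing.

\noindent $iv)$ Every packing equals $N\tau$ for some triple with $\Phi=0$, $R=1$ and $\range b\leq J+1$.
\end{proposition}

The proof is in the Appendix. To see the idea, take $\sigma=0$ and $R=1$, and read all values modulo $1$. After a shift, $a$ and $c$ agree except at $N$ coordinates, where they differ by $\eta$. These coordinates define $N$ arcs of length $\eta$ on the circle. The parities of the run lengths force almost every point to be covered an odd number of times, so $N\eta\geq1$. In case of equality the arcs form a regular polygon. Then $c$ has just enough runs to visit its vertices, so the bins sit at distinct vertices and the items must fill them exactly.

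\subsection{Named agents inside the anonymous model}

An anonymous guarantee sees only the sum $\partial U=\sum_i\partial u_i$. We would like to read $\partial a,\partial b,\partial c$ in three disjoint intervals of ranks. The danger is that several agents share the gaps in one interval, which would give the adversary more freedom than a triple has. The next result rules this out, even for profiles that are only approximately zero-sum.

\begin{proposition}\label{names}
Fix $n\geq3$. There is an integer $\kappa$ such that, for all $m\geq2$ and $p\geq\kappa m$, one can construct in time polynomial in $p$ a partition of $[p]$ into ten intervals with the properties below. Three of the intervals, the windows $W_a,W_b,W_c$, have length $m$. The other seven are called blocks.

Let $K$ be the set of cuts that are not inside a block. For $z\in\R^{p-1}$ let $w(z)\in\R^{3(m-1)}$ list the coordinates of $z$ at the cuts inside $W_a$ (in reverse order), $W_b$ and $W_c$.

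\noindent $i)$ For every triple of length $m$ there is a zero-sum profile $U$ such that $\partial U$ is supported on $K$, $w(\partial U)=(\partial a,\partial b,\partial c)$, and $\|\partial U\|_1\leq\kappa(\range b+\range c)$.

\noindent $ii)$ Let $\delta\geq0$, and let $U$ be a profile such that $\partial U$ is supported on $K$ and $\|\sum_iu_i\|_\infty\leq\delta$. Then some triple satisfies
\[
\|w(\partial U)-(\partial a,\partial b,\partial c)\|_\infty\leq\kappa p\,\delta .
\]
\end{proposition}

The proof is in the Appendix. The blocks have sizes of very different orders of magnitude. Going from the largest to the smallest, counting arguments determine the utilities on each block, until only one agent is left with room to move in each window.

\section{Main results for three or more agents}

Throughout this section, constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $n$.

\subsection{Recognising guarantees}

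Say that $\lambda$ is $\beta$-\textit{infeasible} if for every guarantee $\mu$ there is a cut $k$ with $[\mu]_1^k\geq[\lambda]_1^k+\beta$.

\begin{theorem}\label{hard}
Fix $n\geq3$. Given $p$ and $\lambda\in\Delta(p)$, it is coNP-complete to decide whether $\lambda\in\G(n,p)$. The problem remains coNP-hard under the promise that $\lambda$ is either a guarantee or $p^{-9}$-infeasible.
\end{theorem}

\begin{proof}
By Lemma \ref{cone}, a lottery outside $\G(n,p)$ violates (\ref{dual}) at a profile of polynomial encoding length. So the problem is in coNP.

Take a packing instance in unary. Define $m$ as in section 4.1, and apply Proposition \ref{names} with $p=\kappa m$. Let $g\in\R^{p-1}$ be the vector such that
\[
g\cdot z=(\theta R-\Phi)(w(z))\quad\text{for all }z .
\]
It is supported on $K$, and $\|g\|_1=O(m^3)$. Put $\varepsilon=1/(\kappa p^2(1+\|g\|_1))$ and define $\lambda$ by
\[
[\lambda]_1^k=\frac kp-\varepsilon g_k\ \ (k\in K),\qquad \lambda_{k+1}=0\ \ (k\in[p-1]\setminus K),\qquad [\lambda]_1^p=1 .
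\]
Since $\varepsilon|g_k|\leq1/(2p)$, this is a lottery, and it is computed in polynomial time. Within each block, $\lambda$ puts weight only on the lowest rank. By (\ref{parts}),
\begin{equation}
\sum_i\lambda\cdot u_i^*=\sum_i\bar u_i+\varepsilon\, g\cdot\partial U\quad\text{whenever $\partial U$ is supported on $K$.}\label{value}
\end{equation}

\textit{Case 1: there is no packing.} By Proposition \ref{packing} $i)$ and $ii)$, the form $\theta R-\Phi$ is nonpositive on all triples. Let $U$ be any zero-sum profile. For each agent and each block of her ranks, lower her utilities in that block to their minimum. This gives a profile $U'$ such that $\partial U'$ is supported on $K$, $\sum_iu_i'\leq0$, and $\lambda\cdot (u_i')^*=\lambda\cdot u_i^*$ for all $i$.

Let $\delta=\|\sum_iu_i'\|_\infty$. Then $\sum_i\bar u_i'\leq-\delta/p$, and Proposition \ref{names} $ii)$ gives $g\cdot\partial U'\leq\|g\|_1\kappa p\delta$. By (\ref{value}),
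\[
\sum_i\lambda\cdot u_i^*\leq-\frac\delta p+\varepsilon\|g\|_1\kappa p\,\delta\leq0 .
\]
So $\lambda$ is a guarantee.

\textit{Case 2: there is a packing.} Propositions \ref{packing} $iv)$ and \ref{names} $i)$ give a zero-sum profile whose gap vector $z$ is supported on $K$, with $g\cdot z=\theta$ and $\|z\|_1=O(m)$. Every guarantee $\mu$ has $e(\mu)\cdot z\leq0$, hence
\[
\sum_k\bigl([\mu]_1^k-[\lambda]_1^k\bigr)z_k=\bigl(e(\lambda)-e(\mu)\bigr)\cdot z\geq\varepsilon\theta .
\]
As $z\geq0$, some cut has $[\mu]_1^k-[\lambda]_1^k\geq\varepsilon\theta/\|z\|_1=\Omega(p^{-8})$. Thus $\lambda$ is $p^{-9}$-infeasible, except for finitely many small instances, which can be solved directly.
\end{proof}

\begin{corollary}
Fix $n\geq3$. Unless $\mathrm{NP}=\mathrm{coNP}$, membership in $\M(n,p)$ is not in NP. More generally, no set of guarantees that belongs to NP contains $\M(n,p)$ for all $p$.
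\end{corollary}

\begin{proof}
Suppose $\mathcal S$ is such a set, and let $\lambda$ be a guarantee. By Lemma \ref{cone}, the guarantees dominating $\lambda$ form a polytope whose defining inequalities each have polynomial encoding length. So do its vertices (\cite{Sch}, chapter 10). A vertex $\mu$ maximising $\sum_kk\mu_k$ is a maximal guarantee. Then $\mu$, together with a certificate that $\mu\in\mathcal S$, certifies that $\lambda$ is a guarantee. This puts a coNP-complete problem in NP.
\end{proof}

A point in one of the simplices of \cite{BHM} is certified by a sequence of veto and random dictator rounds and a list of mixing weights. Corollary 1 applies to every enlargement of that toolbox, as long as the constructions have polynomial length and can be checked in polynomial time.

Theorem \ref{hard} also has a reading in risk sharing. Let $A$ be a set of equally likely states, and let each agent evaluate a payoff $u\in\R^A$ by the same dual utility $\lambda\cdot u^*$. An \textit{agreeable bet} is a zero-sum profile that every agent strictly prefers to the zero payoff. Sure transfers can redistribute any positive total, so by (\ref{dual}) an agreeable bet exists exactly when $\lambda\notin\G(n,p)$.

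\begin{corollary}
For every fixed $n\geq3$, it is NP-complete to decide whether $n$ agents with the same dual utility have an agreeable bet.
\end{corollary}

\subsection{Linear descriptions}

A polytope with very many facets may still be the projection of one with few. The \textit{extension complexity} of a polyhedron is the least number of inequalities in a linear system that describes it, when equations and auxiliary variables are free. It does not increase under affine maps or under intersection with affine subspaces. We use the theorem of Rothvoss (\cite{Rot}): the convex hull of the incidence vectors of matchings in the complete graph on $t$ vertices has extension complexity $2^{\Omega(t)}$.

\begin{theorem}
Fix $n\geq3$. Both $\G(n,p)$ and the convex hull of $\M(n,p)$ have extension complexity $2^{\Omega(p^{1/4})}$.
\end{theorem}

\begin{proof}
The guarantees are exactly the lotteries dominated by a point in the convex hull of $\M(n,p)$. Expressing this takes at most $2p$ further inequalities, so it suffices to treat $\G(n,p)$. Suppose it has a description with $s$ inequalities. By Lemma \ref{cone} $iii)$, $z\in\Zc(n,p)$ if and only if the maximum of $e(\lambda)\cdot z$ over $\G(n,p)$ is nonpositive. Linear programming duality turns this into a description of $\Zc(n,p)$ with $s+1$ inequalities.

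\textit{Step 1: from guarantees to packings.} Take a packing instance with $\kappa m\leq p$. Intersect $\Zc(n,p)$ with the affine subspace
\[
z_k=0\ \ (k\notin K),\qquad \Phi(w(z))=0,\qquad R(w(z))=1 .
\]
A point $z$ of the intersection is a sum of gap vectors of zero-sum profiles. Each summand is supported on $K$, because gap vectors are nonnegative. By Proposition \ref{names} $ii)$ with $\delta=0$, its image under $w$ is the gap vector of a triple. By Proposition \ref{packing} $i)$, each of these triples has $\Phi=0$. Proposition \ref{packing} $iii)$ now shows that $N\tau(w(z))$ is a convex combination of packings. Conversely, every packing is obtained, by Propositions \ref{packing} $iv)$ and \ref{names} $i)$. So the convex hull of the packings has extension complexity at most $s+1$.

\textit{Step 2: from packings to matchings.} There are $t$ integers of size $O(t^2)$ whose pairwise sums are distinct (\cite{ET}). By doubling and translating them we get even integers $y_1,\dots,y_t\in[D,1.4D]$ with the same property, where $D=O(t^2)$. Create an item of size $y_i$ for each vertex $i$ of the complete graph. For each edge $ij$ create an item of size $y_i+y_j$ and a bin of the same capacity. Add a last bin of capacity $\sum_iy_i$. This instance has $m=O(t^4)$.

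The bin of edge $ij$ has capacity between $2D$ and $2.8D$. So it is filled either by one edge item or by two vertex items. As the sums are distinct, it holds either the item $ij$ or the items $i$ and $j$. The edges of the second kind form a matching. Every matching arises in this way, since the remaining items fill the last bin exactly. The item $ij$ is in the last bin if $ij$ is in the matching, and in its own bin otherwise. Hence the incidence vector of the matching is an affine function of the packing.

Therefore $s+1\geq2^{\Omega(t)}$, and we may take $t=\Omega(p^{1/4})$.
\end{proof}

\subsection{Choosing the best guarantee}

Suppose the designer values the ranks by $0\leq v_1\leq\dots\leq v_p\leq1$. A guarantee is $\varepsilon$-\textit{optimal} if its expected value $\lambda\cdot v$ is within $\varepsilon$ of the maximum over $\G(n,p)$.

\begin{theorem}
$i)$ For every fixed $\varepsilon>0$, an $\varepsilon$-optimal guarantee can be computed from $n,p,v$ in polynomial time.

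\noindent $ii)$ Fix $n\geq3$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes one in time polynomial in the input length and $1/\varepsilon$. In particular, finding an optimal guarantee is NP-hard under Turing reductions.
\end{theorem}

\begin{proof}
\textit{Statement} $i)$. Suppose first that $n\geq1/\varepsilon$. Fix a cut $k$, place the outcomes on a cycle, and let the top $p-k$ outcomes of the agents be $n$ consecutive intervals wrapping around it. Each outcome lies in at most $n(p-k)/p+1$ of the intervals. Under any lottery, one of them therefore has probability at most $(p-k)/p+1/n$. Hence $e(\lambda)_k\leq1/n$ for every guarantee $\lambda$, and by (\ref{parts}) the uniform guarantee is $\varepsilon$-optimal.

For $n<1/\varepsilon$ we round and enumerate, much as \cite{Haus} does for mixability. Round $v$ down to multiples of $\varepsilon$. It suffices to optimise for the rounded vector, which is constant on $q\leq1+1/\varepsilon$ intervals of ranks. Moving the weight of each interval to its lowest rank preserves both feasibility and the rounded value, so we consider only lotteries $\lambda$ of this form.

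For such $\lambda$, the constraints of Definition 1 at the cuts between intervals imply all the others. Give each outcome a type in $[q]^n$, recording its interval for each agent. Up to relabelling outcomes, a profile matters only through the number of outcomes of each type. This leaves at most $(p+1)^{q^n}$ cases. One linear program, whose variables are $\lambda$ and a lottery on $A$ for each case, finds the optimum.

\textit{Statement} $ii)$. Let $\lambda$ satisfy the promise of Theorem \ref{hard}. Consider the zero-sum game in which the maximiser picks a guarantee $\mu$, the minimiser picks a cut $k$, and the payoff is $[\lambda]_1^k-[\mu]_1^k\in[-1,1]$. Its value is at least $0$ if $\lambda$ is a guarantee, and at most $-p^{-9}$ otherwise.

Against a mixed strategy $y$ of the minimiser, the payoff is $(\mu-\lambda)\cdot v$, where $v_j=\sum_{k<j}y_k$. This $v$ is weakly increasing with values in $[0,1]$, so an $\varepsilon$-optimal guarantee is an $\varepsilon$-best reply. The multiplicative weights method (\cite{AHK}) computes the value of such a game within $O(\varepsilon)$ from $O(\varepsilon^{-2}\log p)$ of these replies. Taking for $\varepsilon$ a small multiple of $p^{-9}$, we would decide the promise problem in polynomial time.
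\end{proof}

\section{Concluding comments}

With a fixed number of agents, worst case design is easy for two and intractable for three or more. By Theorem 3, approximately optimal guarantees remain within reach. Some questions are left open.

\begin{itemize}
\item Corollary 1 shows that maximality has no short certificates unless $\mathrm{NP}=\mathrm{coNP}$. We have not determined the exact complexity of testing maximality under deterministic reductions.

\item Our constant $\kappa$ grows with $n$. Is feasibility easy when $p/n$ is bounded and $n$ is large?

\item The guarantees computed in Theorem 3 come from a large linear program. Is there a family of natural protocols whose guarantees are $\varepsilon$-optimal for every $v$?
\end{itemize}

\section{Appendix}

\subsection{Proof of Proposition \ref{packing}}

\textit{Statement} $iv)$. Given a packing $\pi$, let the $m$ rows $(a_x,b_x,c_x)$ be
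\[
\begin{array}{ll}
\bigl(\frac{k-1}N,-\frac1N,\frac kN\bigr)\ \text{ and }\ \bigl(\frac{k-1}N,0,\frac{k-1}N\bigr) & \text{for }1\leq k\leq N,\\[4pt]
(j+1,j,1) & \text{for }0\leq j\leq J,\\[4pt]
(j,j,0)\ \text{ and $s_j$ copies of }\ \bigl(j+\frac{\pi_j}N,j,\frac{\pi_j}N\bigr) & \text{for }1\leq j\leq J.
\end{array}
\]
The vectors $a^*$ and $b^*$ are constant on their runs. So is $c^*$, because $c$ takes the value $k/N$ exactly $C_k+2$ times for $k\in[N-1]$. The difference $a^*-b^*$ equals $1$ at the ranks $\rho_j$ and $0$ at the ranks $\rho_j+1$. Thus $\sigma=0$, $R=1$, $\eta=1/N$, $\Phi=0$ and $N\tau=\pi$.

\smallskip
We prove the other three statements together. If $R=0$, then $\Phi=N\eta+4m\sigma\geq0$. If moreover $\Phi=0$, then $\sigma=0$, so $a^*_{\rho_j}-a^*_{\rho_{j-1}+1}=R=0$ and $\tau=0$.

From now on $R>0$. Rescale the triple and add constants, keeping $a=b+c$, so that $c_1^*=0$, $c_m^*=1$ and $b^*_{N+1}=0$. Break ties arbitrarily, so that each coordinate $x\in[m]$ belongs to one run of each vector. Let $E$ be the set of the $N$ coordinates in the first run of $b$.

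\smallskip
\textit{Step 1: making the runs constant.} Define vectors $\hat a,\hat b,\hat c$, constant on runs, as follows.
\begin{itemize}
\item On its successive runs, $\hat b$ equals $-\eta,0,1,\dots,J$.
\item On its successive runs, $\hat c$ equals $0,\gamma_1,\dots,\gamma_{N-1},1$, where $\gamma_k$ is the least value of $c$ on the run marked $C_k+2$.
\item On separator $j$, $\hat a$ equals $j+1$. On a pair or an item, it equals the least value of $a$ on that run.
\end{itemize}
No coordinate moves by more than $\sigma$. This is clear for $c$, for the pairs and items, and for the first run of $b$. For the remaining runs, follow the chain
\[
0=b^*_{N+1},\ \dots,\ b^*_{\rho_0},\ a^*_{\rho_0},\ a^*_{\rho_0+1},\ b^*_{\rho_0+1},\ \dots,\ b^*_{\rho_1},\ a^*_{\rho_1},\ \dots,\ a^*_{\rho_J}.
\]
Each increment differs from the corresponding increment of the new values by one term of $\sigma$, and no term is used twice. It follows that
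\begin{equation}
|\hat a_x-\hat b_x-\hat c_x|\leq3\sigma\quad\text{for all }x. \label{near}
\end{equation}

\textit{Step 2: parity.} For $0<t<1$ consider the integer
\[
F(t)=\sum_x\lfloor\hat c_x-t\rfloor-\sum_x\lfloor\hat a_x-t\rfloor+\sum_{x\notin E}\hat b_x .
\]
Runs of even length contribute even amounts, and the second run of $b$ contributes nothing. The first and last runs of $c$ contribute $-(J+1)$ and $0$. The last run of $a$ contributes $-J$. Hence $F(t)$ is odd.

By (\ref{near}), for all $t$ outside a set of measure at most $3m\sigma$ we have $\lfloor\hat a_x-t\rfloor=\lfloor\hat b_x+\hat c_x-t\rfloor$ for every $x$. Since $\hat b$ is an integer outside $E$, for these $t$ we get
\[
F(t)=\sum_{x\in E}\bigl(\lfloor\hat c_x-t\rfloor-\lfloor\hat c_x-\eta-t\rfloor\bigr).
\]
This counts how often the $N$ arcs $(\hat c_x-\eta,\hat c_x]$, $x\in E$, cover the point $t$ of the circle $\R/\mathbb Z$. An odd count is positive, so the arcs cover the circle except for measure at most $3m\sigma$. Therefore $N\eta\geq1-3m\sigma$, that is, $\Phi\geq m\sigma$. This proves $i)$.

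\smallskip
\textit{Step 3: the polygon.} Suppose $\Phi\leq\theta$. Then $m\sigma\leq\theta$ and $1-3\theta\leq N\eta\leq1+\theta$. List the right endpoints of the arcs in cyclic order, with multiplicity. The uncovered measure is at most $3\theta$, so the forward distance from one endpoint to the next is at most $\eta+3\theta\leq\frac1N+4\theta$. These $N$ distances sum to $1$. Hence the sum of any $k$ of them is within $4N\theta=\frac1{5N}$ of $\frac kN$.

In particular the $N$ endpoints are distinct. Modulo $1$ they belong to $\{0,\gamma_1,\dots,\gamma_{N-1}\}$, so they exhaust this set. It follows that $0<\gamma_1<\dots<\gamma_{N-1}<1$ and $|\gamma_k-\frac kN|\leq\frac1{5N}$.

Round all coordinates of $\hat a,\hat b,\hat c$ to the nearest multiple of $\frac1N$, and call the results $a',b',c'$. We have $|\eta-\frac1N|+3\sigma\leq3\theta<\frac1{5N}$. By (\ref{near}), $\hat a$ is within $\frac2{5N}$ of $b'+c'$, so $a'=b'+c'$ exactly. The vector $b'$ equals $-\frac1N$ on $E$ and is an integer elsewhere. The vector $c'$ equals $\frac kN$ on the run marked $C_k+2$.

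\smallskip
\textit{Step 4: the packing.} On $E$, each of $c'$ and $a'=c'-\frac1N$ takes every residue $0,\frac1N,\dots,\frac{N-1}N$ modulo $1$ exactly once. Also $a'<1$ on $E$, whereas $a'\geq1$ on all separators and items. So the coordinates in $E$ lie in the $N$ pairs, one in each. Hence the pairs take every residue exactly once.

Fix $k\in[N-1]$. Outside $E$ we have $a'\equiv c'$ modulo $1$, so $a'$ and $c'$ take the residue $\frac kN$ equally often. Writing $\pi_j/N$ for the residue of item $j$, this says
\[
2+\sum_{j:\pi_j=k}s_j=C_k+2 .
\]
As $\sum_js_j=\sum_kC_k$, no item has residue $0$. So $\pi$ is a packing, which proves $ii)$.

If $\Phi=0$, then $\sigma=0$ and $N\eta=1$, so the arcs tile the circle, and neither Step 1 nor the rounding changes anything. Item $j$ then has the value $j+\tau_j\in[j,j+1]$, and $N\tau=\pi$. This proves $iii)$. $\blacksquare$

\subsection{Proof of Proposition \ref{names}}

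Put $r=n-1\geq2$ and $Q=r^2$. Let $L$ be a large integer depending only on $n$. Constants in $O(\cdot)$ depend only on $n$, and $o(1)$ stands for $O(1/L)$.

\paragraph{The partition.}
Set $h_6=Lm$, $h_5=L^2m$, $h_3=L^4m$ and $h_2=L^5m$. Choose $h_4$ with $L^3m\leq h_4<L^3m+n$ so that
\[
H=h_4+2h_5+m-h_6
\]
is congruent to $p$ modulo $n$. Then the equation
\begin{equation}
p=n(h_1+h_2+2h_3+h_6+m)+(n+1)H \label{count}
\end{equation}
defines an integer $h_1$. If $\kappa$ is large enough, $h_1\geq L^6m$.

From the bottom up, the ten intervals are $B_0,W_b,Y_1,W_c,Y_2,S,V,X,W_a,T$. The windows have length $m$, and
\[
|T|=h_1,\quad |V|=rh_2+nh_3+rH,\quad |S|=rh_3+H,\quad |Y_1|=h_4,\quad |Y_2|=h_5,\quad |X|=h_6 .
\]
The bottom block $B_0$ takes the remaining $(r+o(1))h_1$ ranks.

\paragraph{Statement $i)$.}
If $b$ and $c$ are constant, take $U=0$. Otherwise shift $b$ and $c$ to have minimum $0$, keeping $a=b+c$, and divide the triple by $\range b+\range c$. Now $a,b,c$ take values in $[0,1]$. We build a profile with total utility $Q$ at every outcome and the following sorted utilities:
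\begin{equation}
\begin{array}{c|cccccccccc}
 & B_0 & W_b & Y_1 & W_c & Y_2 & S & V & X & W_a & T\\ \hline
\text{agent }1 & 0&0&0&0&0&r-1&r&Q-1&(Q-a)^*&Q\\
\text{agent }2 & 0&b^*&1&1&1&r-1&r&Q&Q&Q\\
\text{agent }3 & 0&0&0&c^*&1&r-1&r&Q&Q&Q\\
\text{others} & 0&0&0&0&0&r-1&r&Q&Q&Q
\end{array}\label{table}
\end{equation}
Here are its outcomes, described by their utility vectors.
\begin{enumerate}
\item For each $x\in[m]$, one outcome $(Q-a_x,b_x,c_x,0,\dots,0)$.
\item $h_6$ outcomes $(Q-1,1,0,\dots,0)$.
\item $H-h_5$ outcomes $(r-1,1,r,\dots,r)$, and $h_5$ outcomes $(r-1,r,1,r,\dots,r)$.
\item For each $i$, outcomes giving $r$ to agent $i$ and $r-1$ to the others. There are $h_3+H$ of them if $i=1$, and $h_3$ otherwise.
\item For each $i$, $h_2+\nu_i$ outcomes giving $0$ to agent $i$ and $r$ to the others. Here $\nu_i$ is the number of times agent $i$ receives $r$ in groups 3 and 4, so that $\sum_i\nu_i=nh_3+rH$.
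\item For each $i$, outcomes giving $Q$ to agent $i$ and $0$ to the others. There are $h_1$ of them if $i=1$, and $h_1+h_6+m$ otherwise.
\end{enumerate}
Each vector sums to $Q$, and by (\ref{count}) there are $p$ outcomes. Every agent receives $rh_3+H$ entries written $r-1$, and $rh_2+\sum_i\nu_i$ entries written $r$. The other nonzero columns of (\ref{table}) can be read off directly. Subtracting $Q$ from the utility of one agent and undoing the scaling proves $i)$, provided $\kappa\geq nQ$.

\paragraph{Statement $ii)$.}
Fix for each agent a strict ranking compatible with $u_i$. Each outcome then lies, for each agent, in one of the ten intervals. As $\partial U$ is supported on $K$, each $u_i$ is constant on each block. Call an outcome \textit{plain} if it lies in a block for every agent. All but at most $3nm$ outcomes are plain.

\smallskip
\textit{Step 1: exact values on the blocks.} Consider the following linear system in $7n$ unknowns $\xi_{iB}$, one for each agent $i$ and block $B$. For each $i$ the unknowns increase weakly with $B$, and for each plain outcome the $n$ unknowns corresponding to it sum to zero. The actual utilities satisfy the inequalities, and satisfy the equations up to $\delta$.

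By Hoffman's bound (\cite{Hof}), a point violating a solvable linear system by at most $\delta$ is within a constant times $\delta$ of a solution, the constant depending only on the matrix. Our system has the zero solution. Once repeated equations are removed, only finitely many matrices can occur for a given $n$. So there is an exact solution $\xi$ within $O(\delta)$ of the actual utilities.

Add a constant to each agent's values, in both $U$ and $\xi$, so that $\xi_{iB_0}=0$. Now all entries of $\xi$ are nonnegative, and they sum to the same number $q$ at every plain outcome.

We claim that $\xi_{iT}=q$ for all $i$. If $q=0$, this holds because some plain outcome lies in $T$ for agent $i$. Let $q>0$. There are $(n+o(1))h_1$ outcomes that lie in $B_0$ or $T$ for every agent, and each of them must lie in $T$ for at least one agent. But there are only $nh_1$ pairs formed by an agent and an outcome in her block $T$. So only $o(h_1)$ of these outcomes lie in $T$ for two or more agents. Hence, for each $i$, some outcome lies in $T$ for $i$ and in $B_0$ for everybody else. This proves the claim.

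Let $\kappa_0$ be a large constant. If $q\leq\kappa_0p\delta$, then all gaps of $U$ are $O(p\delta)$ and the zero triple works. Otherwise rescale $U$, $\xi$ and $\delta$ so that $q=Q$. Now $p\delta<Q/\kappa_0$ is as small as we need.

\smallskip
\textit{Step 2: one block at a time.} Put $\xi_B=\sum_i\xi_{iB}$, and let $\xi_B^0$ be the sum of column $B$ in (\ref{table}). We show that
\begin{equation}
\text{all }\xi_{iB}\text{ are integers, and }\xi_B=\xi_B^0 \label{rigid}
\end{equation}
for every block $B$. We know this for $B_0$ and $T$. We treat the others in order of decreasing size: $V,S,Y_1,Y_2,X$.

All entries lie in $[0,Q]$. Summing over the plain outcomes gives $\sum_B|B|\xi_B=pQ+O(m)$, and the same holds for $\xi^0$. So
\[
\sum_B|B|\,(\xi_B-\xi_B^0)=O(m).
\]
When we reach $B$, the earlier terms of this sum vanish, while the later blocks and the windows have total size $o(|B|)$. This has two consequences. First, $\xi_B=\xi_B^0+o(1)$. Second, all but $o(|B|)$ outcomes are \textit{typical}: for every agent they lie in $B$ or in a block already treated.

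\smallskip
\textit{The blocks $V$ and $S$.} We show that $\xi_{iV}=r$, and then that $\xi_{iS}=r-1$, for all $i$. Define weights
\[
\omega_i=\xi_{iV}/r\ \text{ if }B=V,\qquad \omega_i=r-\xi_{iS}\ \text{ if }B=S .
\]
In both cases $0\leq\omega_i\leq r$ and $\sum_i\omega_i=n+o(1)$, and we must show that all weights equal $1$. Let $I=\{i:0<\omega_i<r\}$. The key property is:

\begin{quote}
$(\ast)$ If a typical outcome lies in $B$ for some agent of $I$, then the agents for whom it lies in $B$ have total weight exactly $r$.
\end{quote}

Indeed, such an outcome has a positive entry from $B$, so it lies in $T$ for nobody. If $B=V$, its entries from $V$ then sum to $Q=r^2$, which is $(\ast)$. If $B=S$, subtract each of its $n$ entries from $r$. The differences are nonnegative and sum to $nr-Q=r$. An entry from $V$ contributes $0$. An entry from $B_0$ would contribute $r$, which is impossible because the agent of $I$ contributes a positive amount. So $(\ast)$ holds here too.

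No agent has weight $r$. Otherwise the remaining agents would have total weight $1+o(1)$, strictly between $0$ and $r$. Then $I$ would be nonempty and no set of agents meeting $I$ would have weight $r$, contradicting $(\ast)$. Thus $I$ has total weight $n+o(1)>r$.

For each outcome as in $(\ast)$, record the set of agents of $I$ for whom it lies in $B$. This gives a list of proper subsets of $I$, each of weight $r$, in which every agent of $I$ appears $(1+o(1))|B|$ times. Counting weights, the list has $(\frac nr+o(1))|B|$ members. Their average size is therefore $\frac rn|I|+o(1)$. It is also at most $|I|-1$, which forces $|I|=n$.

The average size is now $r+o(1)$ and the largest possible size is $r$. So all but $o(|B|)$ members of the list have size $r$. Each agent is absent from $(\frac1r+o(1))|B|$ members. Hence every set $[n]\setminus\{i\}$ is in the list and has weight $r$. It follows that all weights equal $1$.

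\smallskip
\textit{The blocks $Y_1$, $Y_2$ and $X$.} As $\xi_B=\xi_B^0+o(1)$, it suffices to prove that the $\xi_{iB}$ are integers. Suppose $\xi_{iB}$ is not, and take a typical outcome that lies in $B$ for agent $i$. Its entries sum to $Q$, and the entries from earlier blocks are integers. So it has a second non-integer entry $\xi_{jB}$, with $j\neq i$.

If $B=X$, then $\xi_X=nQ-1+o(1)$, so both entries are at least $Q-1-o(1)$. Since $Q\geq4$, their sum exceeds $Q$, a contradiction.

If $B$ is $Y_1$ or $Y_2$, the outcome lies in $T$ for nobody, so its other $n-2$ entries are at most $r$. Hence $\xi_{iB}+\xi_{jB}\geq Q-(r-1)r=r$. For $r\geq3$ this contradicts $\xi_B\leq2+o(1)$. For $r=2$ both entries are non-integers below the value $1$ of block $S$, so their sum is less than $2$, again a contradiction. This completes the proof of (\ref{rigid}).

\smallskip
\textit{Step 3: reading a triple in the windows.} By (\ref{rigid}), the two blocks next to a window carry integer values whose sums differ by $1$. So exactly one agent, the \textit{owner} of the window, has different values on these two blocks, and they differ by $1$. One agent may own several windows. The owner of $W_a$ goes from $Q-1$ to $Q$.

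Replace the utilities on the blocks by $\xi$, and truncate each agent's utilities on a window to lie between her values on the neighbouring blocks. This moves each utility by $O(\delta)$ and is compatible with the rankings. Now only the owner's utility varies in a window, and the total utility at every outcome is $Q+O(\delta)$.

Give each outcome three \textit{offsets} in $[0,1]$, one for each of $W_a,W_b,W_c$. If the outcome lies in that window for the owner, the offset is the owner's utility minus her value on the block below. Otherwise the offset is $0$.

The total utility at an outcome is a nonnegative integer plus the sum of its offsets. So this sum is within $O(\delta)$ of an integer. If the first offset is positive, the nonnegative integer is at least $Q-1$, so the offsets sum to at most $1+O(\delta)$. This leaves three kinds of offset vectors:
\begin{itemize}
\item those with sum $O(\delta)$, which we discard;
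\item those with sum $1+O(\delta)$, which we keep;
\item vectors $(0,y,z)$ with $y,z=1+O(\delta)$, which we split into $(0,y,0)$ and $(0,0,z)$.
\end{itemize}
We obtain a list of vectors, each with sum $1+O(\delta)$.

In the profile (\ref{table}) the offsets of all outcomes add up to $\sum_x(1-a_x+b_x+c_x)=m$. Our profile has the same block sums, by (\ref{rigid}), and the same grand total up to $O(p\delta)$. So its offsets add up to $m+O(p\delta)$. As $p\delta$ is small, the list has exactly $m$ vectors.

Fix a window and look at the corresponding coordinate in the list. Each of its $m$ entries is either an inserted zero or one of the owner's $m$ offsets in that window. No offset is used twice, and the unused ones were discarded, so they are $O(\delta)$. Thus the $m$ entries can be matched with the $m$ offsets with error $O(\delta)$, and the two sorted vectors also differ by $O(\delta)$.

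Let $b$ and $c$ be the second and third coordinates of the list, and put $a=b+c$. The first coordinate is $1-a+O(\delta)$, and the gaps of $1-a$ are those of $a$ in reverse order. Hence $w(\partial U)=(\partial a,\partial b,\partial c)+O(\delta)$. Undoing the scaling and taking $\kappa$ large enough proves $ii)$. $\blacksquare$

\end{document}
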